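# Free-energy recovery from noisy pulling experiments: how many pulls are needed when the noise is unknown

Claude

*Autonomous unpublished manuscript*

**Abstract.** Crossing methods and Bennett's method extract a free-energy difference from forward and reverse work values, provided the work is measured exactly. I show that the free energy can still be recovered when the work is blurred by additive noise of arbitrary unknown law, even one with no moments. A single estimator converges for every such noise, and its error after $N$ pulls is of order $N^{-1/2}$ whenever the noise satisfies a logarithmic condition of Szegő type. In the worst case $e^{2D+o(D)}$ pulls are then necessary and sufficient, where $D$ is the median dissipated work in units of $k_BT$. Without noise the number is of order $e^{D}$. Knowing the noise does not lower the exponent, and the Szegő condition cannot be dropped.

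## 1. Single molecules, fluctuation theorems and imperfect instruments

A molecule held in optical tweezers can rarely be unfolded reversibly. Slow pulls give the instrument time to drift, and fast pulls dissipate work. The relations of Jarzynski [1] and Crooks [2] make the irreversible data useful. In particular, the free-energy difference $\Delta G$ can be read from the crossing of the unfolding and refolding work distributions [3,4]. Ritort's account of these methods [4] points to two obstacles: the number of pulls grows rapidly with dissipation, and drift degrades the data.

The first obstacle is well understood for exact data. Bennett's estimator [5] is asymptotically optimal [6], and finite-sample bounds are known for both one-directional [7] and two-directional estimates [8].

Less is known about the second. Maragakis *et al.* [9] treat Gaussian noise approximately, by rescaling Bennett's Fermi function. García-García, Lahiri and Lacoste [10], building on [11], remove Gaussian noise exactly by shifting the histograms. Their correction for other independent errors requires the error distribution. Ratios of exponential averages [12] cancel an unknown noise, but only if it has exponential moments. I know of no method that works for an arbitrary unknown noise, and of no result on the number of pulls such a method needs. This paper supplies both.

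The construction borrows three ideas. Cancelling a common unknown factor by cross-convolution comes from blind channel identification [13]. Using analyticity to avoid assumptions on the noise follows Gassiat, Le Corff and Lehéricy [14], who treat multivariate signals. Choosing the least spread-out model that fits the data resembles a proposal of Delaigle and Hall [15]. The new ingredient is an inequality, derived from the Crooks relation, that turns the quality of such a fit into a linear bound on the error in $\Delta G$.

Sec. 2 describes the measurements and shows how noise defeats the standard methods. Sec. 3 presents the estimator and its error bounds, which are proved in Sec. 4. Secs. 5 and 6 show that the number of pulls and the condition on the noise cannot be substantially improved.

## 2. Noisy pulls: work, errors and dissipation

I set $k_BT=1$. A *process* $(W,V,\Delta G)$ consists of a forward work $W$, a reverse work $V$ and a number $\Delta G$ such that

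$$\langle f(V)\rangle=\langle e^{-(W-\Delta G)}f(-W)\rangle\qquad\text{for all } f\ge0. \tag{1}$$

This is the Crooks relation $P_F(W)/P_R(-W)=e^{W-\Delta G}$, written so that densities need not exist. The reversed triple $(V,W,-\Delta G)$ is also a process. So is the sum of independent processes, and their free energies add.

Let $\sigma=W-\Delta G$. The process has *dissipation at most* $D\ge0$ if ${\rm Prob}(\sigma\le D)\ge1/2$. Since $\langle e^{-\sigma}\rangle=1$, Markov's inequality gives ${\rm Prob}(\sigma<-\ln4)\le1/4$. Together with (1) this yields

$${\rm Prob}(-\ln4\le\sigma\le D)\ge\tfrac14,\qquad B:=\langle e^{-\sigma/2}\rangle=\langle e^{-(V+\Delta G)/2}\rangle\ge\tfrac12e^{-D/2}. \tag{2}$$

The experiment consists of $N$ independent cycles, in which the instrument records

$$X_j=W_j+\xi_j,\qquad Y_j=V_j+\xi_j'. \tag{3}$$

Each error is independent of the work to which it is added, and $\xi_j,\xi_j'$ have the same law. That law may be skewed, have an offset or lack a mean. It may also change from cycle to cycle, as under drift. For symmetric errors, (3) includes the independent-error models of [9,10]. Some link between the two directions is unavoidable, because offsets of opposite sign cannot be told apart from a change of $\Delta G$ [10].

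Write $\chi_W(u)=\langle e^{-iuW}\rangle$, and let $g(u)$ be the average of $\chi_{\xi_j}(u)$ over the cycles.

A two-level example shows what noise can do. Let $W$ and $V$ take the values $\pm D$, with $|\Delta G|<D$ and

$$\theta_F={\rm Prob}(W=-D)=\frac{e^{-\Delta G}-e^{-D}}{2\sinh D},\qquad \theta_R={\rm Prob}(V=-D)=\frac{e^{\Delta G}-e^{-D}}{2\sinh D}. \tag{4}$$

This satisfies (1). Suppose the noise has an even density $\nu$ that decreases strictly with $|x|$. The densities of $X$ and $-Y$ then differ by $(1-\theta_F-\theta_R)[\nu(x-D)-\nu(x+D)]$. *They cross at zero whatever the value of $\Delta G$.*

Bennett's estimate is biased as well. As the noise widens, the noise-averaged Fermi function becomes linear over the relevant range. The infinite-sample estimate therefore tends to $(\langle W\rangle-\langle V\rangle)/2=D\sinh\Delta G/\sinh D$. For $D=6$ and $\Delta G=3$ this is $0.30$.

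For a fixed light-tailed noise there is a simple remedy [12]:

$$\Delta G=\ln\big(\langle e^{-Y/2}\rangle/\langle e^{-X/2}\rangle\big). \tag{5}$$

By (2), each empirical average has relative variance at most $4e^D\langle e^{-\xi}\rangle/(N\langle e^{-\xi/2}\rangle^2)$, so of order $e^D$ pulls suffice. However, both averages diverge for noise with a power-law left tail, and a single bad reading can dominate either one.

## 3. Free-energy recovery from virtual processes

Take a *virtual process* $(\tilde W,\tilde V,z)$, meaning any triple that obeys (1), chosen by the analyst. Add its reverse work to the forward data and its forward work to the reverse data. If the virtual process equals the true one, then $X+\tilde V$ and $Y+\tilde W$ have the same distribution, whatever the noise. We shall see that approximate agreement of these distributions forces $z$ to be close to $\Delta G$.

To measure agreement, use the probability measure and norm

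$$d\mu=\frac{du}{\cosh\pi u},\qquad \|f\|^2=\int|f|^2d\mu .$$

With $\phi_F(u)=N^{-1}\sum_je^{-iuX_j}$ and $\phi_R(u)=N^{-1}\sum_je^{-iuY_j}$, call a virtual process *admissible* if

$$\|\phi_F\chi_{\tilde V}-\phi_R\chi_{\tilde W}\|\le\varepsilon,\qquad \varepsilon=\frac{2+\sqrt{8\ln(1/\alpha)}}{\sqrt N}+4\kappa . \tag{6}$$

Here $1-\alpha$ is the confidence level. The last term allows up to $\kappa N$ cycles to have been replaced by arbitrary values.

**The estimator.** *Find the smallest integer $D'\ge0$ for which some admissible virtual process has dissipation at most $D'$, and report the free energy $z$ of such a process.*

Neither the noise law nor the true dissipation is an input. For fixed $z$ and $D'$ the search is a convex feasibility problem, since by (1) the law of $\tilde V$ is linear in that of $\tilde W$.

The relevant property of the noise is the geometric mean

$$\mathcal G=\exp\int\ln|g(u)|\,\frac{du}{\cosh\pi u}. \tag{7}$$

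I call $\mathcal G>0$ the Szegő condition, after the analogous condition in prediction theory [16].

**Theorem 1.** *Let the true process have dissipation at most $D$, an integer, and put $t=1-e^{-2|z-\Delta G|}$. With probability at least $1-\alpha$ the following hold.*

*a) For every noise, with $m=\mu\{u:|g(u)|\ge1/2\}>0$,*

$$t\le20\,e^{D}(2\varepsilon)^{m/2}.$$

*b) If $\mathcal G\ge\gamma>0$, then for every $\eta>0$, with $C$ depending only on $\gamma$ and $\eta$,*

$$t\le C\,e^{(1+\eta)D}\,\varepsilon .$$

*c) If $|g(u)|\ge\gamma e^{-\tau^2u^2/2}$ for all $u$, then*

$$t\le\frac{220}{\gamma}\sqrt{(\tau^2+5)(2D+5)}\;e^{D+\tau^2/8}\,\varepsilon .$$

When $t\le1/2$ we have $|z-\Delta G|\le t$, so these are bounds on the error itself. Part a) shows that the measured distributions determine $\Delta G$ for every noise law.

Part c) covers every infinitely divisible noise, including the Gaussian, Laplace, Student and Cauchy laws, because for these $-\ln|g|\le{\rm const}\,(1+u^2)$. Part b) also allows zeros of $g$. It covers every noise with $\langle e^{-\xi}\rangle<\infty$: applying inequality (10) below to $\langle e^{-s\xi}\rangle$ gives $\mathcal G\ge\langle e^{-\xi/2}\rangle^2/\langle e^{-\xi}\rangle$. Since $\mathcal G$ is multiplicative, independent sums of all these noises are covered too.

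The proof also gives error bars. If a bound $D$ is known, collect the values $z$ of all admissible virtual processes with dissipation at most $D$. For every noise, with probability at least $1-\alpha$, this set contains $\Delta G$ and all its points obey the applicable bounds a)–c).

## 4. Derivation of the error bounds

### 4.1 Sampling error

Let $\mathcal E=\|\phi_F-g\chi_W\|+\|\phi_R-g\chi_V\|$. Before any corruption, $\phi_F(u)$ and $\phi_R(u)$ have means $g\chi_W$ and $g\chi_V$ and variances at most $1/N$. Hence $\langle\mathcal E\rangle\le2/\sqrt N$.

Changing one cycle changes $\mathcal E$ by at most $4/N$. McDiarmid's inequality [17] therefore gives ${\rm Prob}(\mathcal E>\langle\mathcal E\rangle+x)\le e^{-Nx^2/8}$, and corruption adds at most $4\kappa$. So $\mathcal E\le\varepsilon$ with probability at least $1-\alpha$. Assume this from now on.

Characteristic functions are bounded by one. It follows that the true process is admissible, so $D'\le D$. It also follows that every admissible process satisfies

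$$\rho:=\|r\|\le2\varepsilon,\qquad r=g\,(\chi_V\chi_{\tilde W}-\chi_W\chi_{\tilde V}). \tag{8}$$

It remains to bound $t$ in terms of $\rho$ for any two processes with dissipation at most $D$. This problem is symmetric in the two processes, so we may assume $\delta=\Delta G-z\ge0$. Then $t=1-e^{-2\delta}$.

### 4.2 The composite process

Take the two processes to be independent and put $S=W+\tilde V$ and $S'=V+\tilde W$. Then $(S,S',\delta)$ is a process. Define

$$E(s)=e^{-s\delta}\big(\langle e^{-sS'}\rangle-\langle e^{-sS}\rangle\big),\qquad0\le{\rm Re}\,s\le1 .$$

We have $\langle e^{-S}\rangle=e^{-\delta}$ and $\langle e^{-S'}\rangle=e^{\delta}$. So $E$ is analytic inside the strip and continuous on its closure, and $|E|\le2$ by Jensen's inequality.

On the right edge, (1) gives $|E(1+iu)|=|\langle e^{iuS}\rangle-e^{-2\delta}\langle e^{iuS'}\rangle|$. Consequently

$$|g(u)E(iu)|=|r(u)|,\qquad|g(u)E(1+iu)|\le|r(u)|+t. \tag{9}$$

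The second inequality is what makes the rate $N^{-1/2}$ possible. On the edge that we do not observe, $E$ is controlled by the very error that we want to bound.

Any bounded function that is analytic in the strip and continuous up to its edges obeys the Poisson inequality [18]. For $0<\lambda<1$ it reads

$$\ln|E(\lambda+iu)|\le\int k_-(v)\ln|E(iv)|\,dv+\int k_+(v)\ln|E(1+iv)|\,dv, \tag{10}$$

$$k_\mp(v)=\frac{\sin\pi\lambda}{2[\cosh\pi(v-u)\mp\cos\pi\lambda]},\qquad\int k_-=1-\lambda,\quad\int k_+=\lambda .$$

At $\lambda=1/2$ and $u=0$, both kernels equal half the density of $\mu$.

### 4.3 Proof of a)

Let $\tilde B$ be the quantity $B$ of the virtual process. By (2),

$$E(1/2)=(1-e^{-\delta})B\tilde B\ge te^{-D}/8 .$$

Apply (10) to $E/2$, whose modulus is at most one. Keep only the part of the left edge where $|g|\ge1/2$, on which $|E/2|\le|r|$. Jensen's inequality gives $E(1/2)\le2(\rho/m)^{m/2}$. Since $m^{-m/2}\le e^{1/(2e)}<1.21$, we obtain $t\le20e^D\rho^{m/2}$. ∎

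### 4.4 An inequality in work space

Let $Z$ be an independent variable whose density satisfies $p_Z(x)=e^xp_Z(-x)$, so that $(Z,Z,0)$ is a process. Write $M_Z(s)=\langle e^{-sZ}\rangle$ and $c_Z={\rm Prob}(-1\le Z\le0)$, and put $L=D+5/2$. I claim that for $0\le\lambda<1$,

$$t\le\frac{32\sqrt{2L}}{c_Z}\,e^{D+\lambda L}\left(\frac1{2\pi}\int|E(\lambda+iu)M_Z(\lambda+iu)|^2du\right)^{1/2}. \tag{11}$$

Let $p$ and $p'$ be the densities of $S+Z$ and $S'+Z$, and let $d=p'-p$. The Crooks relation $p'(x)=e^{x+\delta}p(-x)$ gives

$$(e^{2\delta}-1)\,p(x)=d(x)+e^{x+\delta}d(-x).$$

Put $x=\delta+y$ and multiply by $e^{-2\delta}\min(1,e^{-y})$. With $\omega(y)=\min(1,e^{-y})\,p(\delta+y)$ and $d_\lambda(x)=e^{-\lambda(x+\delta)}d(x)$, we get for $|y|\le L$

$$t\,\omega(y)\le e^{-2\delta}|d(\delta+y)|+|d(-\delta-y)|\le e^{\lambda L}\big(|d_\lambda(\delta+y)|+|d_\lambda(-\delta-y)|\big).$$

The Cauchy–Schwarz inequality then gives

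$$t\int_{-L}^L\omega\le2\sqrt{2L}\,e^{\lambda L}\|d_\lambda\|_2,$$

where $\|\cdot\|_2$ is the ordinary $L^2$ norm. By Plancherel's theorem, $\|d_\lambda\|_2$ is the last factor in (11).

To bound $\int\omega$ from below, note that $S+Z-\delta=\sigma+(\tilde V+z)+Z$. Apply (1) to the virtual process, with $\tilde\sigma=\tilde W-z$:

$$\int_{-L}^L\omega=\Big\langle\min\big(e^{-\tilde\sigma},e^{-\sigma-Z}\big)\,\mathbf 1_{\{|\sigma-\tilde\sigma+Z|\le L\}}\Big\rangle .$$

By (2), the event $\sigma,\tilde\sigma\in[-\ln4,D]$, $Z\in[-1,0]$ has probability at least $c_Z/16$. On this event the indicator equals one and the minimum is at least $e^{-D}$. Hence $\int_{-L}^L\omega\ge c_Ze^{-D}/16$, which proves (11).

### 4.5 Proof of c)

Take $\lambda=0$ and let $Z$ be Gaussian with variance $a^2=\tau^2+\pi^2/2$ and mean $a^2/2$. By (9), and because $\cosh\pi u\le e^{\pi^2u^2/2}$, the last factor in (11) is at most $\rho/(\gamma\sqrt{2\pi})$. Moreover,

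$$c_Z\ge p_Z(-1)=\frac{e^{-a^2/8-1/2-1/(2a^2)}}{a\sqrt{2\pi}}\ge\frac{e^{-\tau^2/8}}{3.4\,a\sqrt{2\pi}} .$$

Inserting these bounds and $\rho\le2\varepsilon$ in (11) gives c). ∎

### 4.6 Proof of b)

Fix $\lambda=\min(\eta/3,1/4)$. Since $\cosh\pi v\le2\cosh\pi u\,\cosh\pi(v-u)$,

$$k_+(v)\le k_-(v)\le\frac{\Lambda}{\cosh\pi v},\qquad\Lambda=\cot(\pi\lambda/2)\cosh\pi u .$$

Insert (9) in (10). The terms containing $\ln(1/|g|)$ contribute at most $2\Lambda\ln(1/\gamma)$. Jensen's inequality handles the others:

$$|E(\lambda+iu)|\le\gamma^{-2\Lambda}\Big(\frac{\Lambda\rho}{1-\lambda}\Big)^{1-\lambda}\Big(\frac{\Lambda(\rho+t)}{\lambda}\Big)^{\lambda}\le2\,e^{A\cosh\pi u}\rho^{1-\lambda}(\rho+t)^\lambda, \tag{12}$$

where $A=\cot(\pi\lambda/2)\,[1+2\ln(1/\gamma)]$.

We now construct a $Z$ whose transform compensates this growth in $u$. Put $b=(A+1)/(2\sin\pi\lambda)$ and

$$\Psi(\zeta)=e^{\zeta^2-b\cos2\pi\zeta},\qquad\psi(x)=\frac1{2\pi}\int\Psi(iv)e^{ivx}dv,\qquad p_Z(x)\propto e^{x/2}\psi(x)^2 .$$

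The function $\psi$ is real, even and continuous, with $\psi(0)>0$. For $|c|\le1/4$,

$$|\Psi(c+iv)|=\exp(c^2-v^2-b\cos2\pi c\,\cosh2\pi v),$$

so a contour shift shows that $e^{-cx}\psi(x)$ has Fourier transform $\Psi(c+iv)$. The choice $c=-1/4$ shows that $p_Z$ can be normalized. It has the required symmetry, and $c_Z>0$.

Now choose $c=\lambda/2-1/4$, for which $\cos2\pi c=\sin\pi\lambda$ and $e^{-\lambda x}p_Z\propto(e^{-cx}\psi)^2$. Then

$$M_Z(\lambda+iu)\propto\int\Psi(c+iv)\,\Psi(c+i(u-v))\,dv .$$

Since $\cosh2\pi v+\cosh2\pi(u-v)\ge2\cosh\pi u$, it follows that

$$|M_Z(\lambda+iu)|\le C_1e^{-(A+1)\cosh\pi u}.$$

The law of $Z$, and hence all the constants, depend only on $\gamma$ and $\lambda$. Combining this bound with (11) and (12),

$$t\le\Gamma\rho^{1-\lambda}(\rho+t)^\lambda,\qquad\Gamma=C_2\sqrt L\,e^{(1+\lambda)D}.$$

So either $t\le\rho$ or $t\le(2\Gamma)^{1/(1-\lambda)}\rho$. Because $(1+\lambda)/(1-\lambda)<1+3\lambda\le1+\eta$, the power of $L$ can be absorbed into the exponential, and b) follows. ∎

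## 5. Counting the pulls

In this section and the next, $\kappa=0$ and all works and errors are independent. The noise law is fixed and may be known to the analyst.

I use three standard facts [19] about the divergence $\chi^2(P\|Q)=\int(dP-dQ)^2/dQ$ and the relative entropy ${\rm KL}$. First, ${\rm KL}\le\chi^2$. Second, ${\rm KL}$ adds over independent observations. Third, the two error probabilities of any test between $P$ and $Q$ sum to at least $\max\{\frac12e^{-{\rm KL}},\,1-\sqrt{{\rm KL}/2}\}$.

**Theorem 2.** *Let $D\ge2$, $h\le1/3$ and $\alpha<1/4$, and let $K$ be the $\chi^2$ divergence of the law of $\xi-2D$ from that of $\xi$. Suppose a method has error at most $h$, with probability at least $1-\alpha$, for every process with dissipation at most $D$. Then*

$$N\ge\frac{e^{2D}\ln(1/4\alpha)}{72\,K\,h^2}. \tag{13}$$

*Proof.* Compare the processes (4) with $\Delta G=0$ and $\Delta G=3h$. Both have dissipation at most $D$. For the first, $\theta_F=\theta_R=\theta_0=1/(1+e^D)<0.12$. For the second, each $\theta$ differs from $\theta_0$ by at most

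$$\frac{e^{3h}-1}{2\sinh D}\le1.76\cdot3h\,e^{-D}.$$

A reading has law $Q_\theta=(1-\theta)\nu_++\theta\nu_-$, where $\nu_\pm$ is the law of $\xi\pm D$. Since $Q_{\theta_0}\ge(1-\theta_0)\nu_+$,

$$\chi^2(Q_\theta\|Q_{\theta_0})\le\frac{(\theta-\theta_0)^2K}{1-\theta_0}\le36Kh^2e^{-2D}.$$

The $2N$ readings therefore have ${\rm KL}\le72NKh^2e^{-2D}$. The method distinguishes the two processes with both error probabilities at most $\alpha$, so $2\alpha\ge\frac12e^{-{\rm KL}}$. This gives (13). ∎

For Cauchy noise of width $w$, direct integration gives $K=2D^2/w^2$. A fixed Cauchy noise, however narrow, therefore already forces the exponent $2D$.

The power of $D$ disappears for another noise. Given $0<\gamma<1$, let $q=(1-\gamma)/(1+\gamma)$ and ${\rm Prob}(\xi=-2Dk)=(1-q)q^k$ for $k=0,1,\dots$. Then $|g|\ge\gamma$ everywhere, and $K=1/q-1$ does not depend on $D$.

Let $N^*$ be the least number of cycles that guarantees accuracy $h\le1/3$, at confidence $1-\alpha\ge7/8$, for all processes with dissipation at most $D$ and all noises with $\mathcal G\ge\gamma$. For $D\ge2$, Theorems 1 and 2 give

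$$\boxed{\;c(\gamma)\,e^{2D}\;\le\;\frac{N^*h^2}{\ln(1/\alpha)}\;\le\;C(\gamma,\eta)\,e^{(2+\eta)D}\quad\text{for every }\eta>0.\;} \tag{14}$$

For the noises of part c), the lower bound is the same and the upper bound improves to $C(\gamma,\tau)\,De^{2D}$.

Without noise, of order $e^D$ cycles suffice, by (5). That many are also needed, since with far fewer the rare level in (4) is unlikely to be seen at all. Heavy-tailed noise thus doubles the exponent. The reason is that the informative trajectories have frequency $e^{-D}$. Without noise it is enough to count them. With noise they must be detected on top of a background of false readings, which fluctuates by $N^{-1/2}$.

## 6. Noise that is too smooth

For an infinitely divisible noise, $|g|$ never decays faster than a Gaussian. The Szegő condition permits much faster decay, and the next result shows that it marks the true limit.

**Theorem 3.** *Let $g$ be real, and convex and nonincreasing on $u>0$, with $\mathcal G=0$. For every $C_0>0$ and every sequence of estimators,*

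$$\liminf_{N\to\infty}\ \sup\ {\rm Prob}\big(|\text{error}|>C_0/\sqrt N\big)\ge\tfrac12,$$

*where the supremum is over processes with dissipation at most $1$.*

Within this class of noises, the rate $N^{-1/2}$ is therefore attainable *if and only if* $\mathcal G>0$. For example, $g(u)=\exp(1-e^{c|u|})$ is a characteristic function by Pólya's criterion [20]. It permits the rate $N^{-1/2}$ exactly when $c<\pi$.

*Proof.* Let $p_0$ be the Gaussian density with mean $1/2$ and variance $1$. Its Laplace transform is $M(s)=e^{s(s-1)/2}=M(1-s)$. Used in both directions, it defines a process with $\Delta G=0$. We construct a perturbation that changes $\Delta G$ but is almost invisible through the noise.

*Step 1: a norm for visibility.* Since $\mathcal G=0$, $g$ tends to zero at infinity. By Pólya's representation [20], the noise density $\nu$ is then a mixture of the densities $(1-\cos Tx)/(\pi Tx^2)$ with $T>0$. We have

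$$\int_{-1}^1[1-\cos T(x-y)]\,dy\ge2(1-|\sin T|/T)>0,$$

and so $(p_0*\nu)(x)\ge c_0/(1+x^2)$ for some $c_0>0$. For $f$ with $\int f=0$ and Fourier transform $\hat f$, Plancherel's theorem gives

$$\mathcal Q(f)^2:=\int\frac{(f*\nu)^2}{p_0*\nu}\,dx\le C\int\big(|\hat fg|^2+|(\hat fg)'|^2\big)du\le C'\|(1+|x|)f\|_2^2 . \tag{15}$$

The last step uses $|g'(u)|\le1/|u|$, which follows from convexity, and Hardy's inequality $\int|\hat f/u|^2\le4\int|\hat f'|^2$.

Put $w(u)=g(\max\{|u|-1,0\})$. By monotonicity and convexity,

$$g\le w,\qquad|ug'(u)|\le(1+|u|)\,w(u). \tag{16}$$

Also $\int\ln w\,d\mu\le e^{-\pi}\int\ln g\,d\mu=-\infty$.

*Step 2: the perturbation.* For $0<\beta<1$ let $\ell=-\ln\max(w,\beta)\ge0$. Let $O(s)$ be the bounded analytic function in the strip for which $\ln|O|$ is the Poisson integral of $\ell$, placed on both edges. Since $\ell$ is even, $O$ can be taken positive on $(0,1)$.

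At $u=0$ the kernels in (10) satisfy $k_-+k_+\ge\sin\pi\lambda/\cosh\pi v$. Jensen's inequality and monotone convergence then give

$$I:=\int_0^1O(\lambda)\,d\lambda\ge\exp\Big(\frac2\pi\int\ell\,d\mu\Big)\to\infty\qquad(\beta\to0).$$

Define $H(s)=I^{-1}\int_0^sO$. It is Lipschitz on the closed strip, with $H(0)=0$ and $H(1)=1$. Because $w$ is nonincreasing in $|u|$, the functions $H_0(u)=H(iu)$ and $H_1(u)=H(1-iu)-1$ satisfy

$$w|H_j'|\le1/I,\qquad w|H_j|\le|u|/I. \tag{17}$$

Let $f_F$ be the real function with two-sided Laplace transform $M(s)H(s)$, and put $f_R(x)=e^xf_F(-x)$. Both are bounded, and both remain square integrable after multiplication by $1+|x|$. Their integrals are $\int f_F=0$ and $\int f_R=1$.

The Fourier transforms of $f_F$ and $f_R-p_0$ are $M(iu)H_0(u)$ and $M(iu)H_1(u)$. Since $|M(iu)|=e^{-u^2/2}$, the first inequality in (15), together with (16) and (17), gives

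$$\mathcal Q(f_F)+\mathcal Q(f_R-p_0)\le C''/I,$$

with $C''$ independent of $\beta$.

Now truncate $f_F$ to a large interval. Restore the two integrals by adding small multiples of two fixed bounded functions of compact support. By the second inequality in (15), this changes both norms arbitrarily little. Hence, for any $\zeta>0$, there is a bounded, compactly supported $f_F$ with the same two integrals and with both norms at most $\zeta$.

*Step 3: two nearby processes.* For small $\theta>0$,

$$P_F=p_0+\theta f_F,\qquad P_R=\frac{p_0+\theta f_R}{1+\theta}$$

are probability densities that obey (1), with $\Delta G=-\ln(1+\theta)$. The dissipation is at most $1$, because $p_0$ gives probability greater than $1/2$ to $(-\infty,1]$. Each noisy reading has $\chi^2$ divergence at most $\theta^2\zeta^2$ from the unperturbed one.

Take $\theta=3C_0/\sqrt N$. For large $N$ the two free energies differ by more than $2C_0/\sqrt N$, while ${\rm KL}\le18C_0^2\zeta^2$. For one of the two processes, the error therefore exceeds $C_0/\sqrt N$ with probability at least $(1-3C_0\zeta)/2$. Since $\zeta$ is arbitrary, the theorem follows. ∎

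## 7. Conclusions

The Crooks relation determines $\Delta G$ even when the work is seen through an arbitrary unknown additive noise shared by the two directions. The least dissipative virtual process that fits the data recovers it, and tolerates both a drifting noise law and a small fraction of corrupted cycles. Under the Szegő condition its error is of order $N^{-1/2}$, and its worst-case cost of $e^{2D+o(D)}$ pulls cannot be improved in the exponent.

The results have limits. Errors correlated with the work are not covered, apart from the corrupted fraction. When the noise is known to be absent or light-tailed, Bennett's estimator or (5) should be preferred. The constants in Theorem 1 are conservative, and I have not tested the method on experimental or simulated data. The exact subexponential factor in (14) remains open.
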